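\documentclass[runningheads]{llncs}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}

\newcommand{\Oh}{\mathcal{O}}
\newcommand{\A}{\mathsf{A}}
\newcommand{\anc}{\mathsf{anchor}}
\newcommand{\steps}{\mathcal{V}}
\spnewtheorem{observation}[theorem]{Observation}{\bfseries}{\itshape}

\title{Optimal Encodings for Range Majority in Multidimensional Arrays}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\pagestyle{plain}
\maketitle

\begin{abstract}
We study range $\tau$-majority queries on a $d$-dimensional array with
$N$ cells: given an axis-parallel box, return a position of each
element that fills at least a $\tau$ fraction of it. For $d=1$,
Gawrychowski and Nicholson [WADS 2017] achieved $\Oh(1/\tau)$ query
time with $\Oh(N\lg(1/\tau))$ bits. For $d=2$, the structure of Gagie
et al.\ [SPIRE 2011] is equally fast, but it can take $\Omega(N\lg N)$
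bits and it reports false positives. The known exact solutions have
query times that grow with $N$. For every fixed $d$, we give an
encoding of $\Oh(N\lg(1/\tau))$ bits that answers queries exactly in
$\Oh(1/\tau)$ time whenever $1/\tau$ is at most polylogarithmic in
$N$. Both bounds are optimal. For smaller $\tau$, either bound can be
kept by losing a factor of at most $(1/\tau)^{\varepsilon}$ in the
other. We also show that, when the sides of the array are long enough,
the smallest possible encoding has
$N\lg(1/\tau)+(d-1)N\lg\lg(1/\tau)\pm\Oh(N)$ bits.
\end{abstract}

\section{Introduction}

An element is a \emph{$\tau$-majority} of a multiset if it accounts
for at least a $\tau$ fraction of it. The classic algorithms of Boyer
and Moore~\cite{BM91} and of Misra and Gries~\cite{MG82} find such
elements by scanning the input. Karpinski and Nekrich~\cite{KN08}
asked how to preprocess coloured points, in any fixed dimension, so
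that the frequent colours in a query box can be found without a scan.

This paper is about the array version of their question. The input is
an $n_1\times\dots\times n_d$ array $\A$ with $N=n_1\cdots n_d$ cells,
where $d$ is a constant, and a query asks for the $\tau$-majorities of
an axis-parallel box. For instance, one may want the dominant colours
in a region of an image, or the prevailing types of land cover over
some area and period of time.

The one-dimensional problem is well
understood~\cite{DHMNS13,GHMN11,BGMNN21}, even in the \emph{encoding
model}, where the array is unavailable at query time. An encoding
identifies each majority by one of its positions in the query range,
which allows it to be much smaller than the array. Navarro and
Thankachan~\cite{NT16} found the optimal size of such an encoding, and
Gawrychowski and Nicholson~\cite{GN17} combined it with optimal query
time. Far less is known already for $d=2$, where the closest result is
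due to Gagie, He, Munro and Nicholson~\cite{GHMN11}.\footnote{We work
on a word-RAM with words of $\Omega(\lg N)$ bits, and $\lg$ is the
binary logarithm.}

\begin{theorem}[\cite{GN17,GHMN11}]
Let $\tau\in(0,1/2]$.
\begin{enumerate}
\item For $d=1$, an encoding of $\Oh(N\lg(1/\tau))$ bits can return a
  position of each $\tau$-majority of a range in $\Oh(1/\tau)$ time.
\item For $d=2$, a structure of $\Oh(N(H_0+1)\lg^2(1/\tau))$ bits,
  where $H_0$ is the empirical entropy of $\A$, can return a
  \emph{superset} of the $\beta$-majorities of a box in
  $\Oh(1/\beta)$ time, for any $\beta\ge\tau$.
\end{enumerate}
\end{theorem}

\noindent The second structure does not verify its output, so it
cannot tell whether a box has a majority at all. Moreover, $H_0$ can
be $\Theta(\lg N)$. Exact answers can be obtained by treating the
cells as coloured points~\cite{KN08,DHMNS13,W12}, but this takes
$\Omega(N\lg N)$ bits and costs a polylogarithmic factor in the query
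time. As far as we know, even for $d=2$ and $\tau=1/2$, it has been
open whether exact queries can be answered in constant time using
$\Oh(N)$ words, and whether there is any encoding of $o(N\lg N)$ bits.

We show that $\Oh(N)$ bits and constant time can be achieved together,
in every fixed dimension. From now on, a \emph{query} consists of a
box $R$ and a threshold $\beta\in[\tau,1]$. Its answer lists, for each
$\beta$-majority of $R$ and for no other element, one position in $R$
and the exact frequency in $R$. We assume $\tau\ge 1/N$, since smaller
thresholds give the same answers as $1/N$.

\begin{theorem}
\label{thm:upper}
Fix $d\ge 2$ and $\varepsilon>0$. For any $\tau\in[1/N,1/2]$ there are
encodings with the following worst-case bounds:
\begin{enumerate}
\item $\Oh(N\lg(1/\tau))$ bits and query time
  $\Oh\bigl(1/\beta+(1/\beta)^{1+\varepsilon}/\lg N\bigr)$.
\item $\Oh\bigl(N\lg(1/\tau)+N(1/\tau)^{\varepsilon}/\lg N\bigr)$ bits
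  and query time $\Oh(1/\beta)$.
\end{enumerate}
In particular, if $1/\tau=\Oh(\textup{polylog}(N))$, then
$\Oh(N\lg(1/\tau))$ bits suffice for $\Oh(1/\beta)$ query time.
\end{theorem}

A query can have $\lfloor 1/\beta\rfloor$ answers, so $\Oh(1/\beta)$
time is optimal in the worst case. When $1/\tau$ is larger than
polylogarithmic, Theorem~\ref{thm:upper} gives optimal space or
optimal time, and we leave it open whether one encoding can give both.

Our starting point is the top-down pruning of Gawrychowski and
Nicholson~\cite{GN17}. They record the occurrences of an element only
around the topmost ranges in which it is frequent, let all lower
ranges reuse that record, and charge its cost to the occurrences
themselves. Two things go wrong for $d\ge2$. First, boxes of different
shapes cross each other, so there are no topmost ones. We instead
prune along one axis at a time, and pass fractional charges from each
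axis to the next. This bounds the size of the region around the
occurrences of an element in which it can matter, which we call its
\emph{territory}. The bound is a discrete form of a classical
inequality for the strong maximal function~\cite{JMZ35,CF75}. Second,
a territory is an irregular set, and counting in it no longer reduces
to rank queries on a bit vector. We store prefix counts only where
territories meet two shifted grids. Between the grid lines, we forget
that two cells are equal unless their territory connects them, and we
describe what remains by short walks. The smallest subarrays are
handled in one of two ways depending on $\tau$, again
following~\cite{GN17}.

\paragraph{Implications.}
Positions can be turned into elements by keeping any representation of
$\A$ with constant time access.

\begin{corollary}
If $\A$ can be stored in $\mathcal{S}$ bits with $\Oh(1)$ access time,
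then $\mathcal{S}+\Oh(N\lg(1/\tau))$ bits suffice to report the
$\beta$-majorities themselves within the time bound of
Theorem~\ref{thm:upper}(1).
\end{corollary}

\noindent Taking $\tau=1/N$ gives a structure of $\Oh(N)$ words that
accepts every threshold at query time, and takes $\Oh(1/\beta)$ time
whenever $1/\beta\le\lg^{1/\varepsilon}N$.

\paragraph{Lower Bound.}
In one dimension, $\Omega(N\lg(1/\tau))$ bits are
necessary~\cite{NT16}, and for long arrays the constant in front of
this term is at least one~\cite{GN17}. We determine the space needed
in higher dimensions up to $\Oh(1)$ bits per cell. The dimension shows
up only in the second-order term.

\begin{theorem}
\label{thm:lower}
Fix $d\ge2$, let $\tau\in[1/N,1/2]$, and put
\[M=N\lg(1/\tau)+(d-1)N\lg\lg(1/\tau).\]
An encoding that determines the number of $\tau$-majorities of every
box needs $\Omega(N\lg(1/\tau))$ bits in the worst case. If every side
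of the array is at least $(1/\tau)\lg(1/\tau)$, it needs $M-\Oh(N)$
bits. Conversely, for any side lengths, $M+\Oh(N)$ bits suffice to
determine an answer to every query.
\end{theorem}

\paragraph{Related Work.}
Range minimum queries behave quite differently. They have linear-size
encodings in one dimension, but on an $m\times n$ array with
$2\le m\le n$ they take $\Theta(mn\lg m)$ bits~\cite{BDR12,BBD13};
see~\cite{GGS26} for recent time--space trade-offs. On a square array,
such an encoding is therefore asymptotically no smaller than the
rank-reduced input. Majority queries have also been extended to paths
in trees~\cite{GHN18}.

\section{Preliminaries}

Coordinates start from $0$. A \emph{box} is a product of $d$ integer
intervals. The \emph{density} of a set of cells $X$ in a box $R$ is
$|X\cap R|/|R|$, and the density of an element is that of its set of
occurrences. Hidden constants may depend on $d$ and $\varepsilon$, and
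we assume that $N$ exceeds a suitable constant.

\begin{lemma}[\cite{FKS84}]
\label{lem:dict}
A set of $m$ keys of $b=\Oh(\lg N)$ bits, each with $\Oh(b)$ bits of
attached data, can be stored in a dictionary of $\Oh((m+1)b)$ bits
with $\Oh(1)$ worst-case lookup time.
\end{lemma}

\noindent We also use packed lists of $b$-bit records, with
$b=\Oh(\lg N)$. Call $\max\{1,\lfloor\lg N/(8b)\rfloor\}$ consecutive
records a \emph{chunk}, so that $m$ records form $\Oh(1+mb/\lg N)$
chunks. When a chunk has several records, any function of two chunks
and $b$ further bits, with output of polylogarithmic length, can be
tabulated in $o(N)$ bits. When it has one record, the functions we
need are computed directly in $\Oh(1)$ time. The next lemma is a
standard use of packed sorting (cf.~\cite{AH97}).

\begin{lemma}
\label{lem:sort}
Given a packed list of $m$ (symbol, position) records and a number
$\theta$, we can report each symbol that has at least $\theta$
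records, with its count and one position, in
$\Oh((1+mb/\lg N)\lg(2m))$ time plus $\Oh(1)$ time per reported symbol.
\end{lemma}

\begin{proof}
Run mergesort by symbol. Sorting one chunk or merging two chunks takes
$\Oh(1)$ time, so each pass is linear in the number of chunks. Then
scan the result. For each chunk, a lookup returns its first and last
group of equal symbols, which we combine with those of the adjacent
chunks. It also points to the remaining groups in order of decreasing
size, which we read until the size drops below $\theta$. \qed
\end{proof}

\section{Upper Bound}

Throughout this section, $k$ is a power of two with $2\le k\le N^2$,
and we consider thresholds $\beta\ge1/k$. We write $\kappa=1/\beta$
and $K=4^dk$.

\subsection{Frame Decomposition}

As in earlier work~\cite{DHMNS13,GHMN11}, we obtain a short list of
possible answers from a fixed range of about the same size as the
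query. A \emph{block} of level $a$ is an interval
$[t2^a,(t+1)2^a)$ with $t\ge0$ an integer. A \emph{dyadic box} of
\emph{shape} $(a_1,\dots,a_d)$ is a product of blocks of these levels.
A \emph{frame} is obtained from a dyadic box by joining each of its
blocks with the next block of the same level, and then clipping the
product to the array. We identify a frame by its dyadic box. Every
cell lies in at most $2^d$ frames of each shape.

Let $R$ be a box with side lengths $\ell_1,\dots,\ell_d$. We
\emph{associate} $R$ with the frame whose dyadic box has shape
$a_j=\lceil\lg\ell_j\rceil$ and contains the lowest corner of $R$.
This frame can be computed in $\Oh(1)$ time. It contains $R$, and even
before clipping it has fewer than $4^d|R|$ cells. The
\emph{candidates} of a frame are the elements with density at least
$1/K$ in it. A $\beta$-majority of $R$ has density at least
$1/(4^d\kappa)$ in the associated frame, and at most $4^d\kappa$
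elements can be that dense. Hence:

\begin{observation}
\label{obs:frame}
Each $\beta$-majority of $R$ is a candidate of the associated frame.
It is among the $\lfloor4^d\kappa\rfloor$ most frequent elements of
that frame, however ties are broken.
\end{observation}

\noindent The same definitions apply to any subarray $T$, with
coordinates measured from its lowest corner. We consider only the
$\Oh(\lg^d(2|T|))$ shapes that can be associated with a box inside
$T$.

We could now verify candidates by storing a table of prefix counts for
every candidate of every frame. That would cost $\Oh(Nk\lg^{d+1}N)$
bits, partly because the same occurrences are recorded again for each
shape.

\subsection{Optimal Space with Slow Queries}

To avoid this repetition we look at all boxes in which an element is
frequent at once. For a set of cells $X$, let $U_q(X)$ be the union of
the boxes of the array in which $X$ has density at least $1/q$. The
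next lemma bounds its size independently of the number of shapes. The
inequality is classical~\cite{JMZ35,CF75}. We include a proof in the
language of extents and sponsors from~\cite{GN17}.

\begin{lemma}
\label{lem:territory}
If $q\ge2$ is a power of two, then
$|U_q(X)|=\Oh(|X|\,q\lg^{d-1}q)$.
\end{lemma}

\begin{proof}
We work in the infinite grid $\mathbb{N}^d$, so nothing is clipped.
For $0\le j\le d$, let $u_j(x)$ be the largest density of $X$ in a
dyadic box that contains the cell $x$ and has side $1$ on axes
$j+1,\dots,d$. Let $m_j(i)$ be the number of cells with
$u_j(x)\ge2^{-i}$, and let $S_j(i)$ be the sum of $u_j$ over these
cells. As $u_0$ is the indicator function of $X$, we have $S_0(i)=|X|$
for all $i\ge0$. We claim that for $j\ge1$,
\begin{equation}
\label{eq:charge}
m_j(i)\le2^{i+1}S_{j-1}(i+1)\qquad\text{and}\qquad
S_j(i)\le4(i+1)S_{j-1}(i+1).
\end{equation}

By induction on $j$, we may assume that the right-hand sides are
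finite. A \emph{segment} is a dyadic box with side $1$ on every axis
other than $j$. Call it \emph{heavy} if the average of $u_{j-1}$ over
it is at least $2^{-i}$. Suppose that $u_j(x)\ge2^{-i}$, as witnessed
by a box $D$, and let $I$ be the segment that runs across $D$ through
$x$. The slice of $D$ orthogonal to axis $j$ through a cell $z\in I$
has density at most $u_{j-1}(z)$. Averaging over the slices shows that
$I$ is heavy. So all cells counted by $m_j(i)$ lie in heavy segments.

The \emph{sponsors} of a heavy segment $I$ are its cells with
$u_{j-1}\ge2^{-i-1}$. The values of $u_{j-1}$ at its other cells sum
to at most $2^{-i-1}|I|$, so those at its sponsors sum to at least
$2^{-i-1}|I|$. In particular, heavy segments have bounded length.
Process them top-down, and discard each one that is contained in a
segment kept earlier. The kept segments are disjoint and cover all
heavy segments. Each cell sponsors at most one of them, which gives
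the first inequality of~\eqref{eq:charge}. For the second, group the
cells by the $t$ for which $2^{-t}\le u_j<2^{1-t}$. This gives
$S_j(i)\le\sum_{t=0}^{i}2^{1-t}m_j(t)$, and each term is at most
$4S_{j-1}(i+1)$. Iterating~\eqref{eq:charge}, we get
\[m_d(i)\le2^{i+1}(4(i+d))^{d-1}|X|.\]

Now choose $i$ with $2^i=4^dq$, and let $X$ have density at least
$1/q$ in a box $R$. The unclipped frame of $R$ consists of $2^d$
dyadic boxes of the same shape, and $X$ has density at least $2^{-i}$
in one of them, say $D$. Then $R$ lies in the \emph{extent} of $D$,
obtained by adding one block at both ends of each of its sides. The
union of all such boxes $D$ has at most $m_d(i)$ cells. Tripling a
family of boxes along one axis at most triples the size of their
union. Indeed, on each line parallel to that axis, the triple of an
interval lies in the triple of the maximal interval of the union that
contains it. Doing this for each axis in turn yields
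$|U_q(X)|\le3^dm_d(i)$. \qed
\end{proof}

This already leads to a very small encoding. A decoder that knows some
occurrences $X$ of an element can compute $U_{2k}(X)$, so further
occurrences in that set are cheap to point out. If a box in which the
element is frequent is not covered by this set, then most of the
occurrences in the box are new, and they can pay for describing it.

\begin{lemma}
\label{lem:encoding}
There is an encoding of $N\lg k+(d-1)N\lg\lg k+\Oh(N)$ bits that
determines an answer to every query with $\beta\ge1/k$.
\end{lemma}

\begin{proof}
Put $\Lambda=k\lg^{d-1}k$. Call a box \emph{$y$-dense} if $y$ has
density at least $1/k$ in it. We encode a partition of the cells into
\emph{clusters} with two properties: all cells of a cluster hold the
same element, and all occurrences of $y$ in a $y$-dense box belong to
one cluster. Replacing each element by the name of its cluster then
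preserves the answers to all queries.

Clusters are built one at a time. A new cluster $X$ starts with the
lexicographically first unassigned cell. Let $y$ be its element, and
call an occurrence of $y$ \emph{free} if it is neither in $X$ nor in
an earlier cluster. We grow $X$ by two kinds of steps.
\begin{enumerate}
\item \emph{Probe.} As long as some cell of $U_{2k}(X)$ has not been
  probed for this cluster, take the first such cell. Append a bit to a
  global string $P$, saying whether the cell is a free occurrence. If
  it is, add it to $X$.
\item \emph{Jump.} When no probe is possible, let $x$ be the earliest
  added member of $X$ that is not yet marked as finished. Write a flag
  saying whether some $y$-dense box $R\ni x$ contains a free
  occurrence. If none does, mark $x$ as finished. Otherwise, choose
  such an $R$, write down all its free occurrences, and add them to
  $X$. Then return to probing.
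\end{enumerate}
The cluster is complete when all its members are finished. By
induction, a $y$-dense box containing $x\in X$ meets no earlier
cluster of $y$, since that cluster would contain $x$. Once $x$ is
finished, the box has no free occurrence either. All its occurrences
of $y$ are therefore in $X$, as required. The decoder can replay the
process from $P$, the flags, and the sets written in the jumps.

Consider a jump that adds $m\ge1$ cells. No probed cell is free, so
$R\not\subseteq U_{2k}(X)$, and hence $|X\cap R|<|R|/(2k)$. As $R$ is
$y$-dense and meets no earlier cluster of $y$, we get $m>|R|/(2k)$.
Let $s=\lceil\lg(2^{d+1}km)\rceil$. There are non-negative integers
$a_1,\dots,a_d$ with sum $s$ such that side $j$ of $R$ has length at
most $2^{a_j}$. Given $x$ and these integers, $R$ lies in a known box
of at most $2^{d+s}=\Oh(km)$ cells. We write $m$ in unary, then one of
at most $(s+1)^{d-1}$ tuples, and then an $m$-element subset of the
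known box. Since $s+1=\Oh(m\lg k)$, this takes
\[m\lg k+(d-1)\lg\lg k+\Oh(m)\le m\lg\Lambda+\Oh(m)\]
bits. The flags take at most $2N$ bits in total.

All cells probed for a cluster lie in $U_{2k}(X)$ for its final set
$X$. By Lemma~\ref{lem:territory}, $|P|=\Oh(N\Lambda)$. If $P$ has $p$
ones, we can store it in
$\lg\binom{|P|}{p}+\Oh(\lg N)\le p\lg\Lambda+\Oh(N)$ bits. Each cell is
added only once, by a probe or by a jump, so the total is at most
$N\lg\Lambda+\Oh(N)$. \qed
\end{proof}

\noindent Choosing $1/\tau\le k<2/\tau$ proves the last statement of
Theorem~\ref{thm:lower}.

\subsection{Optimal Space with Fast Queries}

The encoding of Lemma~\ref{lem:encoding} has to be decoded
sequentially. We now give up a constant factor in space in order to
decode locally. Let $\delta=\varepsilon/4$. The goal is a structure of
$\Oh(N\lg k)$ bits that takes
\begin{equation}
\label{eq:time}
\Oh(\kappa+\kappa k^{\delta}/\lg N)
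\end{equation}
time on queries with $\kappa\le k\le2\kappa^2$.

The \emph{territory} $U_y$ of an element $y$ is $U_K(X)$, where $X$ is
the set of all occurrences of $y$. It contains these occurrences, and
also every frame, of any subarray, that has $y$ as a candidate.
Lemma~\ref{lem:territory} gives
\begin{equation}
\label{eq:total}
\sum_y|U_y|=\Oh(Nk\lg^{d-1}k)=\Oh(Nk^2).
\end{equation}

\paragraph{Tiles and anchors.}
Let $L_1$ and $L_2$ be the smallest powers of two with
\[L_1\ge(k\lg N)^{3d+4}\qquad\text{and}\qquad
L_2\ge(k\lg\lg N)^{3d+4}.\]
Fix an offset $z\in[0,L_1)$. For $i\in\{1,2\}$, place an
\emph{$i$-cut} on every axis just before each coordinate congruent to
$z$ modulo $L_i$. These cuts divide the array into \emph{$i$-tiles}.
The whole array is the only $0$-tile. A cell is an \emph{$i$-border
cell} if one of its coordinates is congruent to $z$ or $z-1$ modulo
$L_i$. Since $L_2$ divides $L_1$, the tiles are nested, and every
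$1$-border cell is a $2$-border cell.

Let $B_i$ be the number of pairs $(y,c)$ in which $c$ is an $i$-border
cell of $U_y$. We choose $z$ by the usual shifting
argument~\cite{HM85}. For a uniformly random $z$, a given cell is an
$i$-border cell with probability at most $2d/L_i$.
By~\eqref{eq:total} and Markov's inequality, some $z$ satisfies
\begin{equation}
\label{eq:border}
B_i=\Oh(Nk^2/L_i)\qquad\text{for both $i=1$ and $i=2$.}
\end{equation}
Every cell lies in the territory of its own element, so there are at
most $B_i$ $i$-border cells. If there are several $i$-tiles, each
contains such a cell, so there are at most $B_i+1$ $i$-tiles.

Inside a tile $T$ we need short names for elements. Say that two cells
are adjacent if they differ by one in a single coordinate. For
$c\in U_y\cap T$, define $\anc_T(y,c)$ to be the lexicographically
first occurrence of $y$ in the connected component of $U_y\cap T$ that
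contains $c$, or $\bot$ if that component has no occurrence. An anchor
other than $\bot$ determines $y$. Boxes are connected, so all cells of
a box $Q\subseteq U_y\cap T$ have the same anchor, which we denote by
$\anc_T(y,Q)$. If it is $\bot$, then $y$ does not occur in $Q$.

\paragraph{Data stored at the borders.}
For $i\in\{1,2\}$, each $(i-1)$-tile $T$ stores the following, using
Lemma~\ref{lem:dict} for access. All positions are relative to $T$.
\begin{enumerate}
\item A \emph{record} for each pair $(y,c)$ such that
  $c\in U_y\cap T$ is an $i$-border cell and $\anc_T(y,c)\ne\bot$. Its
  key is $(\anc_T(y,c),c)$. For each $e\in\{0,1\}^d$, it holds the
  number of occurrences of $y$ in $T$ that are coordinatewise at most
  $c-e$. It also holds $\anc_{T'}(y,c)$, where $T'$ is the $i$-tile
  containing $c$.
\item A \emph{candidate list} for each frame $W$ of $T$ that contains
  an $i$-border cell. It holds $\anc_T(y,W)$ for each candidate $y$,
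  in order of decreasing frequency in $W$.
\item A \emph{witness table} for each candidate $y$ on such a list. If
  $W$ has shape $(a_1,\dots,a_d)$, divide its side $j$ into at most
  $8dk$ \emph{strips} of length $g_j=\lceil2^{a_j}/(4dk)\rceil$, the
  last of which may be shorter. For each of the $\Oh(k^{2d})$ boxes
  whose sides are unions of strips, the table holds one occurrence of
  $y$ in that box, if there is one.
\item An array of pointers to the data of the $i$-tiles inside $T$.
\end{enumerate}

For $i=1$, each number takes $b_1=\Oh(\lg N)$ bits. All data belonging
to a $1$-tile, including that of its $2$-tiles described below, has
size polynomial in $L_1$ and is stored contiguously. So for $i=2$ each
number, pointers included, takes
$b_2=\Oh(\lg L_1)=\Oh(\lg k+\lg\lg N)$ bits. An $i$-border cell lies
in $\Oh(b_i^d)$ frames of its $(i-1)$-tile, and each frame has at most
$K$ candidates. By~\eqref{eq:border}, the four items take
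\[\Oh\bigl(b_i+B_i\,k^{2d+1}b_i^{d+1}\bigr)
=\Oh\bigl(b_i+Nk^{2d+3}b_i^{d+1}/L_i\bigr)=\Oh(N)\]
bits over all tiles. For $i=2$, the last step uses
$b_2=\Oh(k\lg\lg N)$.

\paragraph{Micro-arrays.}
For each $2$-tile $T$, define the \emph{micro-array} $\A_T$ by
$\A_T[c]=\anc_T(\A[c],c)$. It may give different symbols to equal
elements, but it keeps all the equalities that we need.

\begin{observation}
\label{obs:micro}
If $Q\subseteq U_y\cap T$ is a box, then the cells of $Q$ that hold
$y$ in $\A$ are exactly those that hold $\anc_T(y,Q)$ in $\A_T$.
\end{observation}

\noindent A box in which $y$ is a $\beta$-majority lies in $U_y$.
Conversely, a symbol that is a $\beta$-majority of a box in $\A_T$
comes from a $\beta$-majority of that box in $\A$. So a query inside
$T$ has the same answers in both arrays. We require two operations on
$\A_T$: counting a given symbol in a given box in
$\Oh(1+k^\delta/\lg N)$ time, and answering a whole query in
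time~\eqref{eq:time}. There are two cases.

\begin{enumerate}
\item If $k<\lg\lg N$, consider a component $C$ of some $U_y\cap T$. A
  depth-first traversal of a spanning tree of $C$ is a closed walk of
  fewer than $2|C|$ steps. Arrange the occurrences of $y$ in $C$ in a
  cycle, in order of first visit. Each occurrence stores the vector
  $v$ that leads to its successor, using a self-delimiting code of
  $\Oh(\lg(2+\|v\|_1))$ bits. The norms around the cycle sum to at
  most $2|C|$. Over all tiles there are exactly $N$ vectors, and
  by~\eqref{eq:total} their norms sum to $\Oh(Nk^2)$. By concavity of
  the logarithm, they take $\Oh(N\lg k)$ bits.

  The \emph{code} of $T$ lists the vectors of its cells in
  lexicographic order of the cells. Together with the side lengths of
  $T$, it determines the cycles, and hence $\A_T$. Since
  $|T|\le L_2^d=(\lg\lg N)^{\Oh(1)}$, every code has
  $(\lg\lg N)^{\Oh(1)}$ bits. We can therefore afford a global table
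  of $o(N)$ bits, indexed by side lengths, a code, and a box. An entry
  holds the frequency in the box of every symbol. It also lists the
  symbols present in the box by decreasing frequency, each with one
  position. Counting takes $\Oh(1)$ time, and a query takes
  $\Oh(\kappa)$ time.

\item If $k\ge\lg\lg N$, then $|T|=k^{\Oh(1)}$. Symbols and positions
  in $\A_T$ now take only $\Oh(\lg k)$ bits, so we can store a
  constant number of them per cell. Lemma~\ref{lem:micro} in
  Appendix~\ref{app:micro} supports both operations using
  $\Oh(|T|\lg k)$ bits.
\end{enumerate}

\noindent In both cases the whole structure takes $\Oh(N\lg k)$ bits.

\paragraph{Counting inside a territory.}
The records reduce the verification of a candidate to a constant
number of counting operations on micro-arrays.

\begin{lemma}
\label{lem:count}
Let $i\in\{1,2\}$, let $T$ be an $(i-1)$-tile, and let
$Q\subseteq U_y\cap T$ be a box that contains an $i$-border cell.
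Given $\anc_T(y,Q)$, we can compute the frequency of $y$ in $Q$ in
$\Oh(1+k^\delta/\lg N)$ time.
\end{lemma}

\begin{proof}
If the anchor is $\bot$, return $0$. Otherwise, we can look up the
record of $(y,c)$ for any $i$-border cell $c\in Q$. Split each side of
$Q$ at the first and at the last $i$-cut that it crosses, if any. This
gives at most three parts per side, and the \emph{middle} part, when
there is one, lies between two cuts. Taking products splits $Q$ into
at most $3^d$ pieces.

Suppose that a piece uses a middle part on some axis. Then all its
corners are $i$-border cells. For $e\in\{0,1\}^d$, let $c_e$ be the
corner that is lowest on the axes with $e_j=1$ and highest on the
others. The record of $(y,c_e)$ holds the prefix count at $c_e-e$.
Adding these counts with signs $(-1)^{e_1+\dots+e_d}$ gives the
frequency of $y$ in the piece.

Any other piece $Q'$ lies in a single $i$-tile $T'$. It contains an
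$i$-border cell $c$, because it either equals $Q$ or ends at a cut,
and we can find $c$ by arithmetic. The record of $(y,c)$ gives
$\anc_{T'}(y,Q')$. If this is $\bot$, the piece contributes $0$.
Otherwise, if $i=2$, we count that symbol in $\A_{T'}$, which is
correct by Observation~\ref{obs:micro}. If $i=1$, then $c$ is also a
$2$-border cell, so we apply the case $i=2$ to $T'$ and $Q'$. In total
we make at most $9^d$ counting operations on micro-arrays. \qed
\end{proof}

\paragraph{Answering a query.}
If $R$ lies in one $2$-tile, its micro-array answers the query.
Otherwise, there is an $i\in\{1,2\}$ such that $R$ lies in an
$(i-1)$-tile $T$ and crosses an $i$-cut. Then $R$ contains an
$i$-border cell, so the frame $W$ of $T$ associated with $R$ has a
candidate list. By Observation~\ref{obs:frame}, it suffices to test
its first $\lfloor4^d\kappa\rfloor$ entries. Each candidate $y$
satisfies $R\subseteq W\subseteq U_y\cap T$, so Lemma~\ref{lem:count}
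gives its exact frequency in $R$. We keep $y$ if this is at least
$\beta|R|$.

To find a position of $y$, shrink each side of $R$ to the union of the
strips of $W$ that it fully contains. Side $j$ loses at most
\[2(g_j-1)<\frac{2^{a_j}}{2dk}<\frac{\ell_j}{dk}\]
coordinates, so $R$ loses fewer than $|R|/k\le\beta|R|$ cells. The
shrunken box thus still contains $y$, and the witness table returns an
occurrence. The whole query takes time~\eqref{eq:time}.

Finally, we build this structure for $k=2,4,16,256,\dots$, squaring
each time and stopping at the first $k\ge1/\tau$. The last value is at
most $1/\tau^2$. As $\lg k$ doubles at each step, the total size is
$\Oh(N\lg(1/\tau))$ bits. A query uses the smallest $k\ge\kappa$,
which satisfies $k\le2\kappa^2$. Then~\eqref{eq:time} is
$\Oh(\kappa+\kappa^{1+\varepsilon}/\lg N)$, which proves
Theorem~\ref{thm:upper}(1). Part~(2) differs only in how the
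micro-arrays are stored, and is proved in Appendix~\ref{app:micro}.

\section{Lower Bound}

It remains to prove the two lower bounds of Theorem~\ref{thm:lower}.
As in one dimension~\cite{NT16,GN17}, we hide permutations in the
array and recover them by queries. The second-order term arises
because a cell shares a box of at most $k$ cells with about
$k\lg^{d-1}k$ other cells. In this section,
$k=\lfloor1/\tau\rfloor\ge2$.

\paragraph{Definition of the arrays.}
Let
\[\steps=\Bigl\{v\in\mathbb{N}^d\setminus\{0\}:\
\prod_{j=1}^d(v_j+1)\le k\Bigr\}.\]
A \emph{link} is a pair of cells $(x,x+v)$ with $v\in\steps$. A
\emph{link system} is a set of links in which each cell has at most
one outgoing and at most one incoming link. It partitions the cells
into paths, some of which may be single cells. We turn it into an
array by giving each path its own element.

\paragraph{Recovering the links.}
Let $R$ be a box with at most $k$ cells. Every element present in $R$
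is a $\tau$-majority, so the encoding determines the number of paths
that meet $R$. All coordinates are non-decreasing along a path, so
each of these paths meets $R$ in a contiguous subpath. Their number is
therefore $|R|$ minus the number of links inside $R$.

Each link joins the lowest and the highest corner of its bounding box,
and that box has at most $k$ cells. So the number of links inside $R$
is the number of sub-boxes of $R$ whose extreme corners are linked. By
induction on $|R|$, we can decide for each $R$ with at most $k$ cells
whether its own extreme corners are linked. Thus distinct link systems
need distinct encodings, and it remains to count them.

\paragraph{Counting for arbitrary sides.}
Round each side down to a power of two, leaving a subarray of
$N'>N/2^d$ cells, where $N'\ge2$. Let $V$ be the largest power of two
not exceeding $\min\{k,N'\}$. Then $V\ge2$, and $V=\Omega(k)$ because
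$k\le N$. Partition the subarray into congruent boxes of $V$ cells. In
each box, halve every side longer than $1$. The lowest and the highest
of the resulting parts are disjoint and have $m\ge V/2^d$ cells each.
Any partial matching from the former to the latter consists of links.
This gives at least $m!+1$ choices per box, independently, and
$\lg(m!+1)=\Omega(m\lg(2m))=\Omega(V\lg k)$. Hence $\Omega(N\lg k)$
bits are necessary.

\paragraph{Counting for long sides.}
We first check that $|\steps|=\Omega(k\lg^{d-1}k)$. For bounded $k$
this holds because $\steps$ is non-empty. For large $k$, consider the
$\Omega(\lg^{d-1}k)$ tuples $(a_1,\dots,a_d)$ of non-negative integers
with sum $\lfloor\lg k\rfloor-d$. Each gives $\Omega(k)$ vectors of
$\steps$, namely those with $2^{a_j}\le v_j+1<2^{a_j+1}$ for all $j$,
and different tuples give disjoint sets.

Now assume that $n_j\ge k\lg k$ for all $j$. Form a bipartite graph on
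two copies of the cells by joining $x$ to $x+v$ for all $v\in\steps$,
with coordinate $j$ taken modulo $n_j$. Since $v_j<k\le n_j$, this
graph is simple and $|\steps|$-regular. By the theorem of
Egorychev~\cite{E81} and Falikman~\cite{F81}, a doubly stochastic
$N\times N$ matrix has permanent at least $N!/N^N\ge\mathrm{e}^{-N}$.
So the graph has at least $(|\steps|/\mathrm{e})^N$ perfect matchings.

From such a matching, delete the edges that leave cells lying among
the last $k$ positions on some axis. No remaining edge wraps around,
so we obtain a link system. At most $dN/\lg k$ cells lose their edge,
and each of them had $|\steps|\le k^d$ choices. Hence at most
$2^{d^2N}$ matchings give the same system. The number of bits needed
is therefore at least
\[N\lg|\steps|-\Oh(N)\ge N\lg k+(d-1)N\lg\lg k-\Oh(N)=M-\Oh(N),\]
which completes the proof of Theorem~\ref{thm:lower}.

\begin{thebibliography}{99}

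\bibitem{AH97}
Albers, S., Hagerup, T.: Improved parallel integer sorting without
concurrent writing. Inf. Comput. 136(1) (1997)

\bibitem{BGMNN21}
Belazzougui, D., Gagie, T., Munro, J.I., Navarro, G., Nekrich, Y.:
Range majorities and minorities in arrays. Algorithmica 83 (2021)

\bibitem{BM91}
Boyer, R.S., Moore, J.S.: MJRTY: A fast majority vote algorithm. In:
Automated Reasoning: Essays in Honor of Woody Bledsoe (1991)

\bibitem{BBD13}
Brodal, G.S., Brodnik, A., Davoodi, P.: The encoding complexity of two
dimensional range minimum data structures. In: ESA (2013)

\bibitem{BDR12}
Brodal, G.S., Davoodi, P., Rao, S.S.: On space efficient two
dimensional range minimum data structures. Algorithmica 63(4) (2012)

\bibitem{CF75}
C\'ordoba, A., Fefferman, R.: A geometric proof of the strong maximal
theorem. Ann. of Math. 102(1) (1975)

\bibitem{DHMNS13}
Durocher, S., He, M., Munro, J.I., Nicholson, P.K., Skala, M.: Range
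majority in constant time and linear space. Inf. Comput. 222 (2013)

\bibitem{E81}
Egorychev, G.P.: The solution of van der Waerden's problem for
permanents. Adv. Math. 42(3) (1981)

\bibitem{F81}
Falikman, D.I.: Proof of the van der Waerden conjecture regarding the
permanent of a doubly stochastic matrix. Mat. Zametki 29(6) (1981)

\bibitem{FKS84}
Fredman, M.L., Koml\'os, J., Szemer\'edi, E.: Storing a sparse table
with $O(1)$ worst case access time. J. ACM 31(3) (1984)

\bibitem{GHMN11}
Gagie, T., He, M., Munro, J.I., Nicholson, P.K.: Finding frequent
elements in compressed 2D arrays and strings. In: SPIRE (2011)

\bibitem{GHN18}
Gagie, T., He, M., Navarro, G.: Tree path majority data structures.
In: ISAAC (2018). arXiv:1806.01804

\bibitem{GGS26}
Gawrychowski, P., G\'orkiewicz, A., Satti, S.R.: Near-optimal and
efficient encoding for two-dimensional range minimum queries. In: ESA
(2026). arXiv:2607.04509

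\bibitem{GN17}
Gawrychowski, P., Nicholson, P.K.: Optimal query time for encoding
range majority. In: WADS (2017). arXiv:1704.06149

\bibitem{HM85}
Hochbaum, D.S., Maass, W.: Approximation schemes for covering and
packing problems in image processing and VLSI. J. ACM 32(1) (1985)

\bibitem{JMS04}
J\'aJ\'a, J., Mortensen, C.W., Shi, Q.: Space-efficient and fast
algorithms for multidimensional dominance reporting and counting. In:
ISAAC (2004)

\bibitem{JMZ35}
Jessen, B., Marcinkiewicz, J., Zygmund, A.: Note on the
differentiability of multiple integrals. Fund. Math. 25 (1935)

\bibitem{KN08}
Karpinski, M., Nekrich, Y.: Searching for frequent colors in
rectangles. In: CCCG (2008)

\bibitem{MG82}
Misra, J., Gries, D.: Finding repeated elements. Sci. Comput. Program.
2(2) (1982)

\bibitem{NT16}
Navarro, G., Thankachan, S.V.: Optimal encodings for range majority
queries. Algorithmica 74(3) (2016)

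\bibitem{W12}
Wilkinson, B.T.: Adaptive range counting and other frequency-based
range query problems. Master's thesis, University of Waterloo (2012)

\end{thebibliography}

\appendix

\section{Remaining Details for Theorem~\ref{thm:upper}}
\label{app:micro}

\subsection{Micro-arrays of Size Polynomial in $k$}

The counting structure below is a range tree of large degree and
constant depth, in the spirit of~\cite{JMS04}.

\begin{lemma}
\label{lem:micro}
Let $k$ be a power of two with $2\le k\le N^2$, and let $\A_T$ have
$|T|=k^{\Oh(1)}$ cells and symbols of $\Oh(\lg k)$ bits. Using
$\Oh(|T|\lg k)$ bits and shared tables of $o(N)$ bits, we can:
\begin{enumerate}
\item count a given symbol in a given box, and find an occurrence if
  there is one, in $\Oh(1+k^\delta/\lg N)$ time;
\item answer a query with $\kappa\le k\le2\kappa^2$ in
  $\Oh(\kappa+\kappa k^\delta/\lg N)$ time.
\end{enumerate}
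\end{lemma}

\begin{proof}
For the first operation, let
$F=\max\{2,\lfloor k^{\delta/(4d)}\rfloor\}$, so that
$F^{2d}=\Oh(k^{\delta/2})$. Write each coordinate with $h=\Oh(1)$
digits in base $F$. For each of the $\Oh(1)$ tuples
$(t_1,\dots,t_d)\in\{1,\dots,h\}^d$, partition the cells into
\emph{groups}. Two cells are in the same group if they hold the same
symbol and, for every $j$, their $j$-th coordinates agree on the first
$t_j-1$ digits. The \emph{label} of a cell is the point of $[0,F)^d$
formed by digit $t_j$ of coordinate $j$, for $j=1,\dots,d$. The
non-empty groups are located through Lemma~\ref{lem:dict}.

A group with at least $F^{2d}$ members stores a table. For each
sub-box of $[0,F)^d$, the table gives the number of members whose
label lies in it, and the position of one such member if any exists. A
smaller group stores a packed list of its labels and positions. For
such a group, we get the same information by scanning the list one
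chunk at a time, in
$\Oh(1+F^{2d}\lg k/\lg N)=\Oh(1+k^\delta/\lg N)$ time. Either way, a
group takes $\Oh(\lg k)$ bits per member.

Every interval is a disjoint union of at most $2h$ intervals, each
described by a fixed prefix of digits and a range for the next digit.
A box thus splits into $\Oh(1)$ products of such intervals. The
occurrences of a symbol in one product are the members of one group
whose labels lie in one sub-box. This gives the first operation.

For the second operation, let $\lambda=\lg^dk$. For each frame $W$ of
$T$ with $|W|\ge\lambda$, store its $\lfloor|W|/\lambda\rfloor$ most
frequent symbols in order, or all its symbols if there are fewer. The
lists are located through Lemma~\ref{lem:dict}. There are
$\Oh(\lambda)$ shapes, and the frames of one shape have total size at
most $2^d|T|$. Hence the lists have $\Oh(|T|)$ entries in all. We also
store $d$ packed copies of the (symbol, position) records of $\A_T$.
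In copy $j$, each line parallel to axis $j$ is contiguous.

Let $m=|R|$. If $m\ge4^d\kappa\lambda$, then the list of the frame
associated with $R$ includes its $\lfloor4^d\kappa\rfloor$ most
frequent symbols. We test these with the first operation, which
suffices by Observation~\ref{obs:frame}.

If $m<4^d\kappa\lambda$, we copy the records of $R$ into a packed
list, reading lines parallel to the longest side of $R$. There are at
most $m^{1-1/d}$ such lines. This is $\Oh(\kappa)$, because
$k\le2\kappa^2$ implies $\lambda=\Oh(\lg^d(2\kappa))$. Copying
therefore takes $\Oh(\kappa+m\lg k/\lg N)$ time. We then apply
Lemma~\ref{lem:sort} with $\theta=\beta m$, which reports at most
$\kappa$ symbols. Since $\lg(2m)=\Oh(\lg k)=\Oh(\kappa)$, the total
time is
\[\Oh(\kappa+\kappa\lg^{d+2}k/\lg N)=\Oh(\kappa+\kappa k^\delta/\lg N),\]
as claimed. \qed
\end{proof}

\subsection{Optimal Query Time for All Thresholds}

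We now prove Theorem~\ref{thm:upper}(2). If $k<\lg\lg N$ or
$k^\delta\le\lg N$, the structure for $k$ already has query time
$\Oh(\kappa)$. For each other $k$, we make two changes in
Lemma~\ref{lem:micro}. Every non-empty group stores its table, so the
first operation takes $\Oh(1)$ time. Every frame lists all its symbols
by decreasing frequency, so no query needs Lemma~\ref{lem:sort}. All
queries then take $\Oh(\kappa)$ time.

The data of each micro-array still has size $k^{\Oh(1)}$, so the
bounds on pointer lengths are unaffected. The micro-arrays now take
\[\Oh(NF^{2d}\lg k+N\lg^{d+1}k)=\Oh(Nk^\delta)=\Oh(Nk^{2\delta}/\lg N)\]
bits, where the last step uses $k^\delta>\lg N$. The sum over all $k$
is within a constant factor of its last term. As $k\le1/\tau^2$ and
$\delta=\varepsilon/4$, the additional space is
$\Oh(N(1/\tau)^\varepsilon/\lg N)$ bits, and Theorem~\ref{thm:upper}
follows.

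\end{document}
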